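\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\FEmb}{FEmb}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\rel}{rel}
\newcommand{\std}{\mathrm{std}}

\title[Convex disks in overtwisted $3$-manifolds]{Convex disks in overtwisted contact $3$-manifolds: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

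\begin{document}

\begin{abstract}
Farias, Fern\'andez, Presas and S\'anchez-Arellano stated a $1$-parametric $h$-principle for convex disks with Legendrian boundary in closed overtwisted contact $3$-manifolds. We give a short proof of it whenever the boundary does not attain equality in the Bennequin--Eliashberg inequality. In the case of equality we prove that it holds if and only if any two overtwisted disks are joined by a chain of overtwisted balls. Every overtwisted $3$-sphere has this property. By a theorem of Chekanov and Vogel, a certain overtwisted $\RP^3$ does not, so the original statement needs this extra hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The $h$-principle of Eliashberg \cite{E89}, extended to all dimensions by Borman--Eliashberg--Murphy \cite{BEM}, reduces questions about overtwisted contact structures to homotopy theory, provided that one overtwisted disk stays fixed. Without this proviso rigidity reappears: Chekanov and Vogel \cite{Vogel} found two overtwisted disks in a $3$-sphere that are not contact isotopic. Knots that avoid a given overtwisted disk were studied by Dymara and Eliashberg--Fraser \cite{Dymara01,EF}, among others, and Fern\'andez \cite{F} removed the proviso for strongly overtwisted manifolds. For convex disks with Legendrian boundary, Farias, Fern\'andez, Presas and S\'anchez-Arellano \cite{FFPS} stated a $1$-parametric $h$-principle in every closed overtwisted $3$-manifold.

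This article gives a simpler proof of their theorem. In one borderline case we do not obtain the statement at its original strength, because it fails there for some manifolds. In that case we prove it under a hypothesis that is necessary and sufficient.

\subsection{Main results}
Let $(M,\xi)$ be a closed, connected, overtwisted contact $3$-manifold. Let $\D^2\subseteq M$ be a convex disk with Legendrian boundary $\Lambda$ and characteristic foliation $\F$, and put
\[ b=\tb(\Lambda)+|\rot(\Lambda)|. \]
We call $\F$ \emph{tight} if $\D^2$ has a tight neighborhood, which forces $b\le -1$. Consider the embeddings of $\D^2$ that induce $\F$ and agree with the given one near $\Lambda$, and their inclusion into the formal ones (see Section \ref{sec:formal}):
\begin{equation}\label{eq:inc}
\Emb(\D^2,\F,(M,\xi),\rel\partial)\hookrightarrow\FEmb(\D^2,\F,(M,\xi),\rel\partial).
\end{equation}
We say that \emph{the $h$-principle holds} if \eqref{eq:inc} is bijective on path components and has trivial relative $\pi_1$. Theorem 1.1 of \cite{FFPS} asserts this whenever $\F$ is tight or $b>-1$.

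\begin{theorem}\label{thm:main}
If $b>-1$, or if $\F$ is tight and $b<-1$, then the $h$-principle holds.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item A formal isotopy can be made genuine as soon as its two \emph{ends} miss a common overtwisted disk (Proposition \ref{prop:two}). The reason is that a generic path of smooth disks never passes through two given points at once.
\item Smoothly isotopic convex disks are joined by a finite chain of disks in which consecutive terms miss a common overtwisted disk (Lemma \ref{lem:chain}).
\item Each term of the chain can be made genuine inside any of its neighborhoods (Proposition \ref{prop:local}).
\end{enumerate}

To treat the remaining case, let \emph{ball-equivalence} be the equivalence relation on overtwisted disks generated by lying in the interior of a common smoothly embedded closed $3$-ball. Contact isotopic overtwisted disks are ball-equivalent, since nearby disks share a ball.

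\begin{theorem}\label{thm:critical}
Let $\F$ be tight and $b=-1$. Then \eqref{eq:inc} is surjective on path components. If all overtwisted disks of $(M,\xi)$ are ball-equivalent, the $h$-principle holds. Otherwise \eqref{eq:inc} is not injective on path components.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(a)} Theorem 1.1 of \cite{FFPS} holds as stated if $M=\NS^3$, or if all overtwisted disks of $(M,\xi)$ are contact isotopic.

\textup{(b)} It fails for a tight convex disk with $\tb=-1$ in a certain overtwisted $\RP^3$.
\end{corollary}

Part (b) rests on the Chekanov--Vogel theorem, in the form recalled as Theorem \ref{thm:CV}.

\begin{remark}
The step of \cite{FFPS} that breaks down is in the proof of its Proposition 4.5, where a stack of bypass triangles is split into tight pieces. This is possible when the attaching arc meets three distinct dividing arcs. For $b=-1$ there is no such arc, and Lemma \ref{lem:zero} shows that tight pieces never change the Hopf invariant.
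\end{remark}

\subsection{Relation to earlier work}
The proof in \cite{FFPS} deforms an isotopy of disks until an overtwisted disk can travel along in its complement. Step (1) makes this unnecessary. Our proof of Theorem \ref{thm:main} needs no $h$-principle with a moving overtwisted disk, no interpolation between overtwisted disks, no paths of convex spheres, and no division of the isotopy into tight and overtwisted stretches. It also avoids the induction on dividing sets and the search for bypasses in overtwisted regions.

Several ideas are borrowed. Correcting the formal class by bypass triangles, through Huang's computation \cite{Huang}, comes from \cite{FFPS}, and Remark 4.4 there suggests the use of \cite{EF}. Step (2) is a variant of Colin's discretization \cite{Colin}. Switching between disjoint overtwisted disks in a family of plane fields appears in \cite[Section 2.1]{Vogel} and is developed by Taylor \cite{Taylor}; we add the general position argument that makes it apply to every path. Lemma \ref{lem:zero} is a weak form of results of Colin and of Fern\'andez--Mart\'inez-Aguinaga--Presas \cite{Colin,FMP}. For $b>-1$, Fern\'andez \cite{F} proved more, namely that \eqref{eq:inc} is a weak homotopy equivalence.

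\subsection{Outline}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:h} carries out step (1), and Section \ref{sec:chains} steps (2) and (3). Theorem \ref{thm:main} follows in Section \ref{sec:proof}. Theorem \ref{thm:critical} is proved in Section \ref{sec:critical}, and Corollary \ref{cor} in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Contact structures are cooriented, and contact embeddings preserve coorientations. A compact set is \emph{tight} if it has a tight neighborhood. An overtwisted disk is an embedded copy of the usual convex model, so each of its neighborhoods contains a disjoint parallel copy.

\subsection{Tight contact structures}

\begin{theorem}[Bennequin, Eliashberg, Eliashberg--Fraser \cite{Bennequin,E92,E93,E93b,EF}]\label{thm:tight}\hfill
\begin{enumerate}
\item[(a)] A tight open $3$-ball is contactomorphic to $(\R^3,\xi_{\std})$, which is the complement of a point in $(\NS^3,\xi_{\std})$.
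\item[(b)] Tight contact structures on a closed $3$-ball that agree near the boundary are isotopic relative to it.
\item[(c)] A Legendrian knot bounding a disk in a tight manifold has $\tb+|\rot|\le-1$.
\item[(d)] In $(\NS^3,\xi_{\std})$, oriented Legendrian unknots are classified up to contact isotopy by $\tb$ and $\rot$, and transverse unknots by their self-linking number.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:move}
Let $K$ be a tight $2$-disk or $3$-ball, possibly with corners, and let $V$ be a connected contact $3$-manifold. The contact germ along $K$ embeds in $V$, and any two embeddings differ by a compactly supported contact isotopy of $V$.
\end{lemma}
\begin{proof}
The set $K$ has arbitrarily small neighborhoods that are tight open balls. By Theorem \ref{thm:tight}(a), every neighborhood of $K$ therefore contains a closed standard ball around $K$. Standard balls embed in $V$ by dilation into a Darboux chart. The embedding is unique up to ambient contact isotopy by the contact disk theorem \cite[Theorem 2.6.7]{Geiges}.
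\end{proof}

\subsection{Convex surfaces}
A convex disk $D$ with Legendrian boundary and dividing set $\Gamma$ has $\tb=-\frac12\#(\Gamma\cap\partial D)\le0$ and $\rot=\chi(D_+)-\chi(D_-)$. If $D$ is tight, then $\Gamma$ has no closed component. Closed surfaces are generically convex. See \cite{Giroux,Honda,Kanda} for these facts.

A disk bounded by $\Lambda$ has a \emph{standard collar} if near $\Lambda$ it equals $A_+=\{z=0,\ y\ge0\}$, in coordinates $(x,y,z)\in\R/\Z\times\R^2$ where $\xi$ is the kernel of
\[ \sin(2\pi nx)\,dy+\cos(2\pi nx)\,dz\quad(\tb=-n<0),\qquad\text{or}\qquad dz-y\,dx\quad(\tb=0). \]
By symmetry, $A_-=\{z=0,\ y\le 0\}$ is a standard collar too.

\begin{theorem}[Honda {\cite[Proposition 3.1]{Honda}}]\label{thm:honda}
A disk with Legendrian boundary $\Lambda$ and $\tb\le0$ acquires a standard collar after a $C^0$-small isotopy near $\Lambda$ that fixes $\Lambda$. A disk with a standard collar becomes convex after a $C^\infty$-small perturbation away from $\Lambda$, and the transverse contact vector field can be taken to be $\partial_z$ near $\Lambda$.
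\end{theorem}

\begin{theorem}[Colin \cite{Colin}]\label{thm:colin}
The complement of a convex sphere in an overtwisted $3$-manifold is overtwisted.
\end{theorem}

\begin{lemma}\label{lem:loose}
A convex disk $D$ in a connected overtwisted manifold $V$ misses some overtwisted disk of $V$.
\end{lemma}
\begin{proof}
If $D$ is tight, Lemma \ref{lem:move} moves it off a given overtwisted disk, and we apply the inverse isotopy to that disk. Otherwise, take an overtwisted disk very close to $D$ and push it off $D$ with the transverse contact vector field.
\end{proof}

\subsection{Formal $\F$-embeddings}\label{sec:formal}
A transverse contact vector field identifies the germ of $\xi$ along $\D^2$ with an $\R$-invariant contact structure $\xi_\F$ defined near $\D^2\times\R$. Let $Z$ be the space of germs along $\D^2\times\{0\}$ of smooth embeddings into $M$ that agree with this identification near $\partial\D^2$. We write $E$ both for such a germ and for the disk $E(\D^2\times\{0\})$. Let $\PP$ be the space of germs of plane fields along $\D^2\times\{0\}$ that equal $\xi_\F$ near $\partial\D^2$. As usual, neighborhoods are uniform in compact families. Put
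\[ Y=\{(E,\eta): E\in Z,\ \eta\text{ is a path in $\PP$ from }E^*\xi\text{ to }\xi_\F\},\qquad X=\{E\in Z:E^*\xi=\xi_\F\}. \]
Elements of $X$ are called \emph{genuine}, and constant paths embed $X$ in $Y$. For $V\subseteq M$ open, $X(V)$, $Y(V)$ and $Z(V)$ are the subspaces of disks contained in $V$.

The inclusion $X\subseteq Y$ is a model for \eqref{eq:inc}. Indeed, \cite{F,FFPS} identify $\F$-embeddings with $X$. They define formal ones as pairs $(E,F_s)$, where $F_s$ is a path of bundle isomorphisms with $F_0=dE$ and $F_1(\xi_\F)=\xi$. The map $(E,F_s)\mapsto(E,F_s^{-1}\xi)$ is a weak equivalence, because the lifts of a path with given initial point form a contractible space.

The projection $Y(V)\to Z(V)$ is a fibration. Gauss maps give $\PP\simeq\Omega^2\NS^2$, so $\pi_1(\PP,\xi_\F)=\Z$. The \emph{Hopf invariant} of a path $E_t$ in $Z$ with genuine ends is the class $h\in\Z$ of the loop $E_t^*\xi$. If such a path is lifted to $Y$, with ends $(E_0,\eta)$ and $(E_1,\eta')$, then
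\begin{equation}\label{eq:hopf}
[\eta']=[\eta]-h.
\end{equation}

Collars can always be restored:

\begin{lemma}\label{lem:collar}
Let $f$ be a disk obtained from $E\in Z(V)$ by an isotopy in $V$ that fixes $\Lambda$ pointwise. Every neighborhood of $f$ contains a disk in the component of $E$ in $Z(V)$.
\end{lemma}
\begin{proof}
Thicken the isotopy to germs $f_t$ with $f_0=E$. Choose an ambient isotopy $\phi_t$, supported in a thin tube around $\Lambda$, with $\phi_t\circ E=f_t$ near $\partial\D^2$. The path $\phi_t^{-1}\circ f_t$ lies in $Z(V)$ and ends in the union of $f$ and the tube.
\end{proof}

\subsection{Layers and bypass triangles}
A \emph{layer} is a contact germ $\zeta$ along $\D^2\times[a,a']$ that equals $\xi_\F$ near the \emph{side} $\partial\D^2\times[a,a']$. Its germs along the slices $\D^2\times\{t\}$ form a path in $\PP$. If $\zeta=\xi_\F$ near the top and bottom \emph{faces}, this path is a loop, whose class is the Hopf invariant of the layer.

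\begin{lemma}\label{lem:sweep}
Suppose that a layer is contact embedded in $M$ with $E\in Z$ as one face. Then there is a path $E_t$ in $Z$, starting at $E$, such that $E_t^*\xi$ runs through the germs of the slices from that face to the other. Each $E_t$ lies in the union of its slice and a prescribed neighborhood of the side.
\end{lemma}
\begin{proof}
Near $\partial\D^2$, the embedded slices $J_t$ form an isotopy of contact embeddings of $\xi_\F$. Extend it to a contact isotopy $\phi_t$ supported near the side, and put $E_t=\phi_t^{-1}\circ J_t$.
\end{proof}

\begin{theorem}[Huang \cite{Huang}, Mathews {\cite[Lemma 3.9]{Mathews}}]\label{thm:triangle}
Let $\F$ be tight, and take an attaching arc that meets three distinct components of the dividing set. The bypass triangle along it is a layer on $\D^2\times[0,3]$, equal to $\xi_\F$ near both faces, with Hopf invariant $\pm1$. Each of the three bypass layers $\D^2\times[i,i+1]$ is tight.
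\end{theorem}

\section{Overtwisted $h$-principles}\label{sec:h}

\subsection{A fixed overtwisted disk}

\begin{theorem}[Eliashberg \cite{E89}; see also {\cite[Theorem 1.2]{BEM}}]\label{thm:ot}
Let $N\subseteq M$ be compact with connected complement, and let $\Delta\subseteq M\setminus N$ be a disk. Fix a contact germ along $N\cup\Delta$ for which $\Delta$ is overtwisted. The inclusion of the contact structures with this germ into the plane fields with this germ is a weak homotopy equivalence.
\end{theorem}

The following consequence is well known; compare \cite{F}.

\begin{proposition}\label{prop:one}
Let $V\subseteq M$ be open and connected, and let $\Delta\subseteq V\setminus\Lambda$ be an overtwisted disk. Then $X(V\setminus\Delta)\hookrightarrow Y(V\setminus\Delta)$ is a weak homotopy equivalence.
\end{proposition}
\begin{proof}
Let $(E^k,\eta^k_s)$, $k\in\D^n$, be a family that is genuine for $k\in\partial\D^n$. Choose a compact connected domain $W\subseteq V$ whose interior contains $\Delta$ and every $E^k$. All plane fields below equal $\xi$ near $\Delta\cup\Lambda\cup\overline{M\setminus W}$, and equal $\xi$ everywhere if $k\in\partial\D^n$.

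Cutting off the homotopies $E^k_*\eta_s^k$ gives plane fields $\xi^k_s$ on $M$ with $\xi_0^k=\xi$. By isotopy extension we may identify all the $E^k$ with a single disk. Theorem \ref{thm:ot}, relative to that disk, deforms the $\xi_1^k$ into contact structures without changing them near $E^k$. Append this deformation to the paths $\xi_s^k$. A second application, now relative to $\partial(\D^n\times[0,1])$ but not to the disk, deforms the $\xi^k_s$ into contact structures $\zeta_s^k$. This changes $\eta^k_s$ into $(E^k)^*\zeta_s^k$ by a homotopy with fixed ends.

Gray stability gives isotopies $\phi^k_s$ with $(\phi_s^k)_*\xi=\zeta_s^k$. Then
\[ \bigl((\phi^k_u)^{-1}\circ E^k,\ (E^k)^*\zeta^k_{u+s(1-u)}\bigr),\qquad u\in[0,1], \]
is a homotopy in $Y(V\setminus\Delta)$, relative to $\partial\D^n$, that ends in $X$.
\end{proof}

\subsection{An overtwisted disk that avoids only the ends}

\begin{proposition}\label{prop:two}
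If $e,e'\in X$ miss a common overtwisted disk, then every path in $Y$ from $e$ to $e'$ is homotopic, with fixed ends, to a path in $X$.
\end{proposition}
\begin{proof}
Taking a parallel copy, we get overtwisted disks $\Delta_1,\Delta_2$ in disjoint open balls $B_1,B_2$ that miss $e\cup e'$. Let $E_t$ be the underlying path in $Z$, which we may take to be smooth in $t$. The map
\[ [0,1]\times\D^2\times\D^2\to M\times M,\qquad(t,x_1,x_2)\mapsto(E_t(x_1),E_t(x_2)) \]
goes from dimension $5$ to dimension $6$. Its compact image therefore misses $B_1'\times B_2'$ for some small open balls $B_i'\subseteq B_i$. Apply to the path a smooth isotopy, supported in $B_1\cup B_2$, that expands each $B_i'$ until it contains $\Delta_i$. Lift this deformation to $Y$ with fixed ends. Now no $E_t$ meets both $\Delta_1$ and $\Delta_2$.

Cut the path into finitely many subpaths that miss $\Delta_1$ and $\Delta_2$ alternately. Each cutting point misses both. By Proposition \ref{prop:one} with $V=M\setminus\Delta_2$, it is joined to $X$ by a path that misses both. Insert this path and its reverse. Every subpath now has genuine ends and misses one fixed $\Delta_i$, so Proposition \ref{prop:one} deforms it into $X$.
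\end{proof}

\begin{corollary}\label{cor:loops}
If $e,e'$ lie in one component of $X$, then every path in $Y$ from $e$ to $e'$ is homotopic, with fixed ends, to a path in $X$. Hence the $h$-principle holds as soon as $\pi_0X\to\pi_0Y$ is bijective.
\end{corollary}
\begin{proof}
Close the path up by a path in $X$. By Lemma \ref{lem:loose}, Proposition \ref{prop:two} applies to the resulting loop at $e$.
\end{proof}

\section{Creating chains of genuine disks}\label{sec:chains}

\subsection{Chains of smooth disks}

\begin{lemma}\label{lem:chain}
Let $e,e'\in X$ lie in one component of $Z$. That component contains disks $e=E_0,E_1,\dots,E_r=e'$ such that each $E_{i-1}\cup E_i$ misses an overtwisted disk.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:collar}, it is enough to find a chain whose terms are isotopic to $e$ with only $\Lambda$ fixed. Take a path from $e$ to $e'$, make the common collar standard, and perturb the ends (Theorem \ref{thm:honda}). We get a path $f_t$ of disks with collar $A_+$, with $f_0$ and $f_1$ convex. If the changes are small enough, $e\cup f_0$ and $f_1\cup e'$ each miss an overtwisted disk, by Lemma \ref{lem:loose}.

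For each $t$, choose a convex disk with collar $A_-$ that completes $f_t$ to a smooth sphere bounding a thin ball. This cap is isotopic to $f_t$ across the ball. It also completes every nearby disk with collar $A_+$ to an embedded sphere. By compactness and Theorem \ref{thm:honda}, there are convex disks $f_0=g_0,g_1,\dots,g_m=f_1$ close to the path, and caps $d_1,\dots,d_m$, such that all $g_{i-1}\cup d_i$ and $d_i\cup g_i$ are embedded spheres. These spheres are convex, since the contact vector fields of both halves equal $\partial_z$ near $\Lambda$. By Theorem \ref{thm:colin}, the chain $e,g_0,d_1,g_1,\dots,d_m,g_m,e'$ has the required property.
\end{proof}

\subsection{Tight balls}

\begin{lemma}\label{lem:tightball}
Let $\F$ be tight, let $U\subseteq M$ be a tight open ball, and let $(E,\eta)\in Y(U)$.
\begin{enumerate}
\item[(i)] $E$ is joined in $Z(U)$ to a genuine disk.
\item[(ii)] If $b<-1$, then $(E,\eta)$ is joined in $Y(U)$ to a genuine disk.
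\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $U=(\NS^3\setminus\{q\},\xi_{\std})$. By Lemma \ref{lem:move}, there is a contact embedding $E'$ of the germ $(\D^2,\xi_\F)$ in $\NS^3$. The boundaries of $E$ and $E'$ have the same $\tb$, which is read off the collar. They have the same $\rot$, which is a relative Euler number and so is constant along $\eta$. By Theorem \ref{thm:tight}(d) and the uniqueness of Legendrian neighborhoods up to contact isotopy, we may assume that $E'=E$ near $\partial\D^2$.

Two disks in $\NS^3$ with a common collar are smoothly isotopic relative to the boundary (see \cite[Appendix]{Hatcher}). Let $E_t$ be such an isotopy from $E$ to $E'$. Choose a path of points $q_t\notin E_t$ with $q_0=q$, and a contact isotopy $\phi_t$ supported away from $\Lambda$ with $\phi_t(q)=q_t$. The path $\phi_t^{-1}\circ E_t$ lies in $Z(U)$ and ends at a genuine disk.

(ii) By (i) and \eqref{eq:hopf}, it suffices to join each genuine $e\in Z(U)$ to genuine disks by paths in $Z(U)$ with Hopf invariants $1$ and $-1$.

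The dividing set consists of $-\tb$ arcs, which cut $\D^2$ into $m_+$ positive and $m_-$ negative disks. Thus $m_++m_-=1-\tb$ and $\rot=m_+-m_-$, so
\[ b=1-2\min(m_+,m_-). \]
As $b<-1$, both $m_\pm\ge2$. The tree dual to the dividing set is then not a star, so it contains a path of three edges. This gives an attaching arc as in Theorem \ref{thm:triangle}.

The first layer of the triangle is tight. By Lemma \ref{lem:move} it embeds in $U$, and by the same lemma we can move its bottom face to $e$. Cross it with Lemma \ref{lem:sweep}. Starting from the disk so obtained, do the same with the second layer, and then with the third. The resulting path lies in $Z(U)$, ends at a genuine disk, and has Hopf invariant $\pm1$. Crossing the three layers from top to bottom gives the opposite sign.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:local}
Let $U\subseteq M$ be open. Assume that $U$ is connected and overtwisted, or that the hypothesis of Theorem \ref{thm:main} holds. Then every $(E,\eta)\in Y(U)$ is joined in $Y(U)$ to a genuine disk.
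\end{proposition}
\begin{proof}
Suppose that $U$ is connected and overtwisted. Theorem \ref{thm:honda} deforms $E$ into a convex disk in $U$, which misses an overtwisted disk $\Delta\subseteq U$ by Lemma \ref{lem:loose}. Lemma \ref{lem:collar} gives a path in $Z(U)$ from $E$ to a disk that misses $\Delta$. Lift it to $Y(U)$ and apply Proposition \ref{prop:one}.

Under the hypothesis of Theorem \ref{thm:main}, shrink $U$ to an open ball around $E$. We have just treated the case where this ball is overtwisted. If it is tight, then $b\le-1$ by Theorem \ref{thm:tight}(c), since $\eta$ shows that $E$ gives the same $\tb$ and $\rot$ as $\D^2$. So $\F$ is tight and $b<-1$, and Lemma \ref{lem:tightball}(ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Proposition \ref{prop:local} with $U=M$ shows that $\pi_0X\to\pi_0Y$ is surjective, for any $\F$.

Let $e,e'\in X$ lie in one component $Y_0$ of $Y$. Take a chain $E_0,\dots,E_r$ as in Lemma \ref{lem:chain}, and overtwisted disks $\Delta_i$ missing $E_{i-1}\cup E_i$. Since $Y\to Z$ is a fibration, each $E_i$ underlies an element of $Y_0$. For $0<i<r$, Proposition \ref{prop:local} with $U=M\setminus(\Delta_i\cup\Delta_{i+1})$ replaces this element by a genuine disk $e_i\in Y_0$ that still misses $\Delta_i$ and $\Delta_{i+1}$. Put $e_0=e$ and $e_r=e'$. By Proposition \ref{prop:two}, $e_{i-1}$ is joined to $e_i$ in $X$ for every $i$. So $\pi_0X\to\pi_0Y$ is injective, and Corollary \ref{cor:loops} finishes the proof. \qed

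\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

In this section $\F$ is tight and $b=-1$. Surjectivity was proved in Section \ref{sec:proof}.

\subsection{Necessity}

\begin{lemma}\label{lem:zero}
A path of tight disks in $Z$ with genuine ends has Hopf invariant $0$.
\end{lemma}
\begin{proof}
Cut the path into subpaths that lie in tight open balls. At each cutting point, use Lemma \ref{lem:tightball}(i) to insert a path to a genuine disk and back, inside a ball contained in both adjacent balls. The Hopf invariant is additive, so we may assume that the path $E_t$ lies in $(\NS^3,\xi_{\std})$.

The universal cover $(N,\tilde\xi)$ of $\NS^3\setminus\Lambda$ is tight. Indeed, one transverse push-off $\tau$ of $\Lambda$ has self-linking number $b=-1$, so it is contact isotopic to a Hopf fiber by Theorem \ref{thm:tight}(d). The universal cover of $\NS^3\setminus\tau$ is thus the standard $\R^3$. Since $\tau$ is a core of an arbitrarily thin tube around $\Lambda$, every compact subset of $N$ embeds in such a cover.

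Lift the interiors of the $E_t$ to a path of properly embedded planes in $N$, and extend this path of germs to a compactly supported isotopy $\phi_t$. The initial plane bounds a half-space $H\cong\R^2\times[0,\infty)$. In a framing for which $\tilde\xi$ is constant, the structures $\phi_t^*\tilde\xi$ define a compactly supported Gauss map $H\times[0,1]\to\NS^2$. It is constant on $H\times\{0\}$. On $H\times\{1\}$ it is null-homotopic relative to the boundary by Theorem \ref{thm:tight}(b), because $\phi_1^*\tilde\xi$ and $\tilde\xi$ are tight and agree on $H$ outside a closed ball in its interior. Hence it is null-homotopic on $\partial H\times[0,1]$, where it represents the Hopf invariant of $E_t$.
\end{proof}

Suppose that $\Delta$ and $\Delta'$ are not ball-equivalent. Let $T\subseteq Y$ be the open set of pairs $(E,\eta)$ with $E$ tight. It contains $X$. If $E$ is not tight, every ball around $E$ contains overtwisted disks, all in one ball-equivalence class. This class does not depend on the ball, since two such balls contain a third, and it is locally constant on $Y\setminus T$. So $Y\setminus T$ is the disjoint union of two closed sets: $C$, where the class is that of $\Delta$, and $C'$, where it is not.

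Let $y=(e_0,\eta)$, where $e_0$ is genuine and $\eta$ is a non-contractible loop. By Lemma \ref{lem:move}, after moving $\Delta$ by a contact isotopy, $e_0$ and $\Delta$ lie in the interior of a common ball. Proposition \ref{prop:local} in this ball gives a path $\gamma$ from $y$ to some $e\in X$, and $\gamma$ misses $C'$. In the same way, $\Delta'$ gives a path $\gamma'$ from $y$ to some $e'\in X$ that misses $C$. We claim that $e$ and $e'$ lie in different components of $X$.

If not, Corollary \ref{cor:loops} gives a path $\delta$ in $X$ from $e'$ to $e$ such that the triangle with sides $\gamma,\gamma',\delta$ bounds a map $G\colon\D^2\to Y$. The complements of $G^{-1}(C')$ and $G^{-1}(C)$ form an open cover of $\D^2$. The vertices $y$ and $e$ are joined in the first by $\gamma$, and in the second by $\gamma'$ followed by $\delta$. Since $H_1(\D^2)=0$, the Mayer--Vietoris sequence shows that they are joined in the intersection, which is $G^{-1}(T)$. By \eqref{eq:hopf}, we obtain a path of tight disks from $e_0$ to $e$ with Hopf invariant $[\eta]\neq0$. This contradicts Lemma \ref{lem:zero}. \qed

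\subsection{Sufficiency}
Let $\xi_k$ be the overtwisted structure on $\NS^3$ with Hopf invariant $k$ relative to $\xi_{\std}$.

\begin{theorem}[Vogel {\cite[Section 4]{Vogel}}]\label{thm:vogel}
If $k\ne-1$, any two overtwisted disks in $(\NS^3,\xi_k)$ are contact isotopic.
\end{theorem}

\begin{lemma}\label{lem:disjoint}
Let $K$ be a tight disk or ball in a connected contact $3$-manifold $V$. Two overtwisted disks in $V\setminus K$ that are contact isotopic in $V$ are joined by a finite sequence of overtwisted disks in $V\setminus K$ with consecutive terms disjoint.
\end{lemma}
\begin{proof}
Parallel copies taken along the isotopy give such a sequence in $V$. By Lemma \ref{lem:move}, a contact isotopy supported in a small neighborhood of $K$ moves $K$ off all its terms. Apply the inverse to the sequence. Its ends do not move.
\end{proof}

Assume that all overtwisted disks of $M$ are ball-equivalent. Fix a component $Y_0$ of $Y$, with image $Z_0\subseteq Z$. Let $\Delta$ be an overtwisted disk that misses some disk of $Z_0$. By Propositions \ref{prop:one} and \ref{prop:two}, there are genuine disks in $Y_0$ that miss $\Delta$, and they all lie in one component $c(\Delta)$ of $X$. By Lemma \ref{lem:chain} and Corollary \ref{cor:loops}, it suffices to show that $c(\Delta)=c(\Delta')$ whenever $\Delta$ and $\Delta'$ miss the same $E\in Z_0$.

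Take an open ball around $E$ that misses $\Delta\cup\Delta'$. If it is overtwisted, Proposition \ref{prop:local} gives the claim. Otherwise, by Lemma \ref{lem:tightball}(i), we may assume that $E\in Z_0$ is genuine, though perhaps not in $Y_0$. We show that $c$ is constant on the overtwisted disks in $M\setminus E$.

By Proposition \ref{prop:one}, $c$ takes equal values on disjoint overtwisted disks in $M\setminus E$. By Lemma \ref{lem:disjoint}, it then depends only on the contact isotopy class in $M$. By Lemma \ref{lem:move}, every closed ball can be moved off $E$ by a contact isotopy. In view of our assumption, it remains to show that $c$ is constant on the overtwisted disks inside a closed ball $B\subseteq M\setminus E$. We may take $\partial B$ to be convex.

If $\partial B$ is not tight, there is an overtwisted disk just outside $B$, and we are done. Otherwise, gluing a tight ball to $B$ gives some $(\NS^3,\xi_k)$. If $k\neq-1$, Theorem \ref{thm:vogel} and Lemma \ref{lem:disjoint} finish the argument.

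If $k=-1$, let $M'$ be the result of replacing $B$ by a tight ball $B'$. By Lemma \ref{lem:move} applied to $B'$ in $M'\setminus E$, the disk $E$ is the bottom face of an invariant layer with $B'$ in its interior. In $M$ this layer becomes the connected sum of $\xi_\F$ with $\xi_{-1}$, which has Hopf invariant $\pm1$. Lemma \ref{lem:sweep} gives a path with this invariant from $E$ to another genuine disk that misses $B$. A layer with top face $E$ gives the opposite sign. Repeating this and using \eqref{eq:hopf}, we reach a genuine disk in $Y_0$ that misses $B$. Its component is the value of $c$ on every overtwisted disk in $B$. \qed

\section{Applications}\label{sec:app}

\subsection{The Chekanov--Vogel disks}
On $\NS^3\subseteq\mathbb{C}^2$, with $\varphi_j=\arg z_j$, consider the contact form
\[ \alpha=\cos\bigl(\tfrac{3\pi}{2}|z_2|^2\bigr)\,d\varphi_1+\sin\bigl(\tfrac{3\pi}{2}|z_2|^2\bigr)\,d\varphi_2 . \]
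Its kernel is $\xi_{-1}$. The circle $L=\{z_1=z_2\}$ is a Legendrian unknot with $\tb=1$, and it is non-loose, meaning that its complement is tight \cite{Dymara01,EF}.

\begin{theorem}[Chekanov, Vogel {\cite[Sections 3 and 4]{Vogel}}]\label{thm:CV}
Let $\psi$ be a coorientation-preserving contactomorphism of $(\NS^3,\xi_{-1})$ that maps $L$ to itself with reversed orientation. For an overtwisted disk $\Delta$, the disks $\Delta$ and $\psi(\Delta)$ are not contact isotopic.
\end{theorem}

The wording is ours, and we do not reprove the result. The counterexample needs this explicit form, and not merely the existence of some non-isotopic pair. Theorems \ref{thm:main} and \ref{thm:critical} do not depend on it.

\subsection{Proof of Corollary \ref{cor}}
(a) Two overtwisted disks in $\NS^3$ miss a common point, so they lie in a common ball. In both cases all overtwisted disks are therefore ball-equivalent, and Theorems \ref{thm:main} and \ref{thm:critical} apply.

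(b) The antipodal map preserves $\alpha$, so $\xi_{-1}$ descends to $\RP^3$. Disjoint overtwisted disks in $\NS^3$ are contact isotopic \cite[Proposition 3.4]{Dymara05}. (They miss a third one, and the proof of Proposition \ref{prop:one} applies with no boundary condition.) A ball in $\RP^3$ has two disjoint lifts, so all lifts of all the overtwisted disks in it are contact isotopic. Hence ball-equivalent overtwisted disks in $\RP^3$ have contact isotopic lifts.

The disk $\{\varphi_1=0,\ |z_2|^2\le\frac23\}$ is tangent to $\xi_{-1}$ along its boundary, so the open hemisphere $\{\operatorname{Re}z_1>0\}$ contains an overtwisted disk $\Delta$. The map $\psi(z_1,z_2)=(\bar z_2,\bar z_1)$ preserves $\alpha$, reverses $L$, and sends $\Delta$ into $\{\operatorname{Re}z_2>0\}$. Open hemispheres embed in $\RP^3$, so $\Delta$ and $\psi(\Delta)$ project to overtwisted disks. By Theorem \ref{thm:CV}, these are not ball-equivalent.

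Now take a convex disk with $\tb=-1$ and $\rot=0$ in a Darboux ball of $\RP^3$. Its characteristic foliation is tight, and by Theorem \ref{thm:critical} the inclusion \eqref{eq:inc} is not injective on path components. \qed

\end{document}
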